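\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,float}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Multilevel Random Subspace Methods, with Optimal Dimension-Free\\
Complexity for Derivative-Free Convex Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many function values are needed to minimize a smooth convex
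function of arbitrarily many variables when the eigenvalues of its Hessian
decay. Suppose that $\sum_i\lambda_i(\nabla^2f(x))^p\le L^p$ at every $x$, that a
minimizer lies within distance $R$ of the starting point, and let
$\kappa=LR^2/\epsilon$. We propose a multilevel random subspace method that finds
an $\epsilon$-minimizer with $\cO(\kappa^p)$ evaluations when $1/2<p\le1$, and with
$\kappa^{1/2+o(1)}$ evaluations when $p=1/2$, whatever the dimension. In high
dimensions, every randomized method needs $\Omega(\kappa^p)$ evaluations. Earlier
accelerated bounds under this assumption either apply to quadratics, or require
a Lipschitz continuous Hessian and grow linearly with the dimension. The
analysis rests on an embedding result for the gradients of a convex function,
which allows the eigenvectors of the Hessian to vary freely from point to point.
\end{abstract}

\section{Introduction}

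Derivative-free algorithms for the unconstrained problem
\[
\min_{x\in\R^d} f(x),
\]
where $f:\R^d\to\R$ is convex and twice continuously differentiable, have access
only to values of $f$. Suppose that $f$ attains its minimum $f_{\min}$ within
distance $R$ of a given point $z_0$, and call $x$ an $\epsilon$-minimizer if
$f(x)-f_{\min}\le\epsilon$. When $\nabla f$ is $L$-Lipschitz, the accelerated
random search of Nesterov and Spokoiny \cite{NS} finds such a point with
$\cO(d\sqrt{LR^2/\epsilon})$ evaluations. The factor $d$ is prohibitive for large
problems, and it charges every direction for the largest curvature, although in
many applications most eigenvalues of the Hessian are small. We ask whether
acceleration is possible at a cost that depends on these eigenvalues and not on
$d$, and what the optimal cost is.

\paragraph{Functions with decaying Hessian spectrum}
Let $\lambda_1(x)\ge\dots\ge\lambda_d(x)\ge0$ be the eigenvalues of
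$\nabla^2f(x)$. Yue, Yang, Fang and Lin \cite{Yue} proposed to measure the
difficulty of derivative-free optimization by the effective dimension
$\mathrm{ED}_p=\sup_x\sum_i\lambda_i(x)^p$, with $p=1$ for unaccelerated methods
and $p=1/2$ for accelerated ones.

\begin{definition}\label{def:class}
For $p,L,R>0$, the class $\cF_p(L,R)$ consists of the convex $C^2$ functions on
$\R^d$ that have $\mathrm{ED}_p\le L^p$ and a minimizer within distance $R$ of
$z_0$.
\end{definition}

Throughout, we write $\kappa=LR^2/\epsilon$. Definition~\ref{def:class} restricts
each Hessian separately. This is weaker than asking for a single matrix $M$,
with $\tr M^p\le L^p$, that dominates all the Hessians.\footnote{For
$f(x)=\log(1+\sum_ie^{x_i})$ plus a linear term, $\tr\nabla^2f\le1$ and so
$\mathrm{ED}_{1/2}\le\sqrt d$. A dominating matrix satisfies
$M\succeq\frac14e_ie_i^T$ for every $i$, and so $\tr M^{1/2}\ge d/2$.}

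\paragraph{Random subspaces and the rank of the Hessian}
Our starting point is the analysis of random subspace cubic regularization by
Cartis, Shao and Tansley \cite{CST}. Their method minimizes a regularized model
over steps $S^Ts$, where $S\in\R^{l\times d}$ is random, and so needs only
sketched derivatives. Their key observation is that if $l$ is proportional to
the \emph{rank} of the Hessian, then $S$ embeds all gradients of the quadratic
model at once. Stationarity in the subspace then implies stationarity in the
full space.

We apply this idea to proximal steps on $f$ itself. Two difficulties arise.
First, the gradients of $f$ need not lie in any small subspace, and we cannot
pass to a Taylor model, since $S^Ts$ is longer than $s$ by a factor of about
$\sqrt{d/l}$.\footnote{This is the origin of the factor $(d/l)^{3/4}$ in the
first-order iteration bound of \cite{CST}.} We show that the relevant gradients
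nevertheless form a set of small Gaussian width, which we bound through the
Laplacian of a Moreau envelope. Second, a long proximal step needs both a large
subspace and many inner iterations, and the product of the two is too large. We
therefore use a hierarchy of proximal steps, in which the large subspaces are
visited rarely and the small ones often.

\paragraph{Existing literature}
For general smooth convex functions, the factor $d$ is necessary for
deterministic methods with bounded queries over a range of accuracies \cite{Wu};
see \cite{ZZQL} for randomized methods and nonsmooth functions. Random
embeddings remove the dependence on $d$ when $f$ varies only along a fixed
low-dimensional subspace \cite{REMBO}.

The work closest to ours is \cite{Yue}. For $\mu$-strongly convex
\emph{quadratics}, it gives the evaluation bounds
$\tilde\cO(\mathrm{ED}_1/\mu)$ and $\tilde\cO(\mathrm{ED}_{1/2}/\sqrt\mu)$. For
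other convex functions, it assumes in addition a Lipschitz continuous Hessian
and gives
\begin{equation}\label{eq:yue}
\tilde\cO\big(\mathrm{ED}_{1/2}\,\epsilon^{-1/2}+d\,\epsilon^{-2/7}\big),
\end{equation}
where the distance to a solution and the Lipschitz constant are treated as
constants. This leaves open whether the extra assumption and the term in $d$ are
needed. Further bounds in terms of the trace appear in \cite{MeZO,Ye}. Most
recently, Akiyama \cite{Akiyama} showed that $\mathrm{ED}_1$ alone governs the
two-point Gaussian method, both for stationarity and under the
Polyak--{\L}ojasiewicz condition; these rates are not accelerated. Accelerated
random subspace methods under a fixed matrix bound on the Hessian are studied in
\cite{OPT}. Accelerated coordinate methods \cite{AQRY,NSt} depend on
$\sum_i\sqrt{L_i}$, where the $L_i$ are known bounds on the diagonal entries of
the Hessian; this sum is at least $\mathrm{ED}_{1/2}$ in every orthonormal basis.
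We are not aware of any dimension-free bound of order $o(\kappa)$ for
$\cF_p(L,R)$ with $p\ge1/2$.

Several of our tools have precedents. Recovering a solution from the dual of a
sketched problem was studied in \cite{DRP,LP} for objectives given by a fixed
data matrix. Our hierarchy is a nonlinear counterpart of the recursive
preconditioning that Derezi\'nski and Sidford \cite{DS} use for linear systems;
their bounds also involve sums of powers of eigenvalues and lose a subpolynomial
factor at the endpoint exponent. Within each level we run Nesterov's method
\cite{Nes} on a Moreau envelope, in the spirit of \cite{Guler,Catalyst}, with an
inexact oracle of the type introduced in \cite{DGN}.

\paragraph{Random embeddings}
All vector norms are Euclidean, and $\xi$ denotes a standard Gaussian vector in
$\R^d$. We call $S\in\R^{l\times d}$ a \emph{scaled Gaussian matrix} if its
entries are independent $N(0,1/l)$ variables. The Gaussian width and the radius
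of a bounded set $X\subset\R^d$ are $w(X)=\E\sup_{x\in X}\ip{\xi}{x}$ and
$\mathrm{rad}(X)=\sup_{x\in X}\norm{x}$. We need one result on random matrices.

\begin{lemma}[Theorem 1.4 in \cite{LMPV}]\label{lem:dev}
There is an absolute constant $C$ such that, for any bounded $X\subset\R^d$ and
$\tau\ge0$, a scaled Gaussian matrix $S\in\R^{l\times d}$ satisfies
\[
\sup_{x\in X}\big|\norm{Sx}-\norm{x}\big|
\le\frac{C}{\sqrt l}\big(w(X)+\sqrt\tau\,\mathrm{rad}(X)\big)
\]
with probability at least $1-e^{-\tau}$.
\end{lemma}

\paragraph{Summary of contributions}
\begin{itemize}
\item We prove that a Gaussian sketch, with a number of rows proportional to an
effective rank of the Hessian, embeds the near-optimal dual points of a proximal
problem (Lemma~\ref{lem:embed}). No condition is placed on the eigenvectors.
\item We propose R-MAP, a random subspace multilevel accelerated proximal method
that uses only function values. On $\cF_p(L,R)$, it needs $\cO(\kappa^p)$
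evaluations if $1/2<p\le1$ and $\kappa^{1/2+o(1)}$ evaluations if $p=1/2$, in
every dimension (Corollary~\ref{cor:upper}). The second bound reads
$(\mathrm{ED}_{1/2}R/\sqrt\epsilon)^{1+o(1)}$. It removes from \eqref{eq:yue} both
the term in $d$ and the assumption of a Lipschitz continuous Hessian, with a
subpolynomial factor in place of the logarithmic ones.
\item We show that $\Omega(\kappa^p)$ evaluations are necessary when $p\le1$ and
$d\ge\kappa^p$. For $p>1$ and $d\ge\kappa^p$, the complexity is
$\Theta(d^{1-1/p}\kappa)$, so no dimension-free bound exists
(Theorem~\ref{thm:tight}). The high-dimensional complexity is thus determined up
to constants for every $p>1/2$, and up to a factor $\kappa^{o(1)}$ for $p=1/2$.
\end{itemize}

\paragraph{Structure of the paper}
Section~\ref{sec:env} collects facts about Moreau envelopes and defines the
output that one level of our method passes to the next. Section~\ref{sec:alg}
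presents R-MAP. Section~\ref{sec:rate} proves the embedding result and the
evaluation bounds, and Section~\ref{sec:lower} proves the lower bounds.

\section{Moreau Envelopes and their Approximate Gradients (Summary)}\label{sec:env}

We analyze our method for an arbitrary decay of the spectrum, described as
follows.

\begin{assumption}\label{ass}
The function $f$ is convex and $C^2$, with $\nabla^2f\preceq LI$, and it has a
minimizer $x_*$ with $\norm{z_0-x_*}\le R$. A function
$r:[1/L,\infty)\to[1,\infty)$ is given such that
\[
\sum_{i=1}^d\min\{1,\alpha\lambda_i(x)\}\le r(\alpha)
\qquad\text{for all }x\in\R^d\text{ and }\alpha\ge1/L .
\]
\end{assumption}

We think of $r(\alpha)$ as the effective rank of the Hessian for a step with
parameter $\alpha$. For $\alpha>1/L$, let $t=\alpha-1/L$ and define the Moreau
envelope
\[
f_\alpha(y)=\min_x\Big\{f(x)+\frac1{2t}\norm{x-y}^2\Big\},
\qquad\text{and let } f_{1/L}=f .
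\]
We use standard properties of envelopes and conjugates \cite{BC}. The Fenchel
conjugate $f^*$ is $(1/L)$-strongly convex, and
$f_\alpha^*=f^*+\frac t2\norm{\cdot}^2$. Hence $f_\alpha^*$ is $\alpha$-strongly
convex and $\nabla f_\alpha$ is $(1/\alpha)$-Lipschitz, which explains our
indexing. We measure how well a vector $g$ approximates $\nabla f_\alpha(y)$ by
the Fenchel gap
\[
\Gamma_\alpha(g;y)=f_\alpha^*(g)-\ip{g}{y}+f_\alpha(y)\in[0,\infty].
\]
It is a closed convex function of $g$, and it vanishes at $g=\nabla f_\alpha(y)$.

\begin{lemma}\label{lem:basic}
For all $\alpha\ge1/L$ and $g,y,y'\in\R^d$,
\begin{align}
\Gamma_\alpha(g;y)&\ge\tfrac\alpha2\norm{g-\nabla f_\alpha(y)}^2,\label{eq:sc}\\
f_\alpha(y')&\ge f_\alpha(y)+\ip{g}{y'-y}-\Gamma_\alpha(g;y),\label{eq:sub}\\
\Gamma_\alpha(g;y')&\le\Gamma_\alpha(g;y)+\ip{g-\nabla f_\alpha(y')}{y-y'}.\label{eq:move}
\end{align}
Moreover, let $T>0$, $z\in\R^d$, $g_*=\nabla f_{\alpha+T}(z)$ and $y_*=z-Tg_*$.
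Then $\nabla f_\alpha(y_*)=g_*$ and
\begin{equation}\label{eq:split}
f_{\alpha+T}(z)=f_\alpha(y_*)+\tfrac T2\norm{g_*}^2,\qquad
\Gamma_{\alpha+T}(g;z)=\Gamma_\alpha(g;y_*)+\tfrac T2\norm{g-g_*}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Strong convexity of $f_\alpha^*$ gives \eqref{eq:sc}. From
\[
\Gamma_\alpha(g;y')=\Gamma_\alpha(g;y)+\ip{g}{y-y'}+f_\alpha(y')-f_\alpha(y),
\]
we obtain \eqref{eq:sub} because the left-hand side is nonnegative, and
\eqref{eq:move} because $f_\alpha$ is convex. Finally,
$z\in\partial f_{\alpha+T}^*(g_*)=\partial f_\alpha^*(g_*)+Tg_*$, so that
$\nabla f_\alpha(y_*)=g_*$. Therefore
$f_{\alpha+T}(z)=\ip{g_*}{z}-f_\alpha^*(g_*)-\frac T2\norm{g_*}^2
=f_\alpha(y_*)+\frac T2\norm{g_*}^2$. Substituting this and $z=y_*+Tg_*$ into
the definition of $\Gamma_{\alpha+T}(g;z)$ completes the proof.
\end{proof}

Writing down an approximation of $\nabla f_\alpha(y)$ would in general take order
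$d$ evaluations. We represent it instead by a point at which $f$ has nearly that
gradient. Any directional derivative of $f_\alpha$ at $y$ can then be estimated
by a finite difference of $f$ at this point. Fix $\nu>0$, a gradient size below
which we do not ask for relative accuracy.

\begin{definition}\label{def:witness}
A point $x$ is an $(\alpha,\eta)$-witness at $y$ if
\[
\Gamma_\alpha(\nabla f(x);y)\le\delta\quad\text{and}\quad f(x)\le f_\alpha(y)+\delta,
\qquad\text{where }\delta=\eta\alpha\big(\norm{\nabla f_\alpha(y)}^2+\nu^2\big).
\]
\end{definition}

Since $f_{1/L}=f$, the point $y$ is a $(1/L,\eta)$-witness at itself for every
$\eta\ge0$.

\section{A Multilevel Random Subspace Algorithm}\label{sec:alg}

Fix an integer $b\ge2$ and a number $\tau\ge0$, which controls the failure
probability. Set
\[
B=1+b^2,\qquad \alpha_j=B^j/L\quad(j\ge0),\qquad\bar\eta=10^{-4}.
\]
Level $j$ of R-MAP (Algorithm~\ref{alg}) builds a witness for $f_{\alpha_j}$ from
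witnesses for $f_{\alpha_{j-1}}$. It draws a sketch $S$ and applies accelerated
gradient steps to the reduced proximal model
\begin{equation}\label{eq:model}
\Phi(s)=f_{\alpha_{j-1}}(z+S^Ts)+\frac1{2T}\norm{s}^2,\qquad
s\in\R^l,\quad T=\alpha_j-\alpha_{j-1}.
\end{equation}
The regularization acts on $s$ and not on $S^Ts$, so the length of the step in
$\R^d$ is never penalized. We allow $l>d$.

\begin{algorithm}[H]
\caption{\textbf{Random subspace multilevel accelerated proximal algorithm,
R-MAP$(j,z,\eta)$}}\label{alg}
\begin{description}
\item[Initialization]\ \\
The input is a level $j\ge0$, a point $z\in\R^d$ and an accuracy
$\eta\in(0,\bar\eta]$. If $j=0$, return $z$. Otherwise, set
\begin{gather*}
\alpha=\alpha_{j-1},\quad T=b^2\alpha,\quad h=\alpha/100,\quad m=10b,\quad
\theta=1/m,\quad q=1-\theta/2,\\
\eta'=10^{-5}\eta,\qquad N=\lceil2m\log(b^3/\eta')\rceil,\qquad
\eta_k=\min\{\bar\eta,\ \eta'q^{-(N-1-k)}\}.
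\end{gather*}

\item[1. Draw a subspace]\ \\
Let $\zeta=\eta'/(128b^3)^2$ and $l=\lceil C_0\zeta^{-2}(r(\alpha_j)+\tau)\rceil$,
with $C_0$ from Lemma~\ref{lem:embed}. Draw a new scaled Gaussian matrix
$S\in\R^{l\times d}$, with rows $S_1^T,\dots,S_l^T$. Set
$\omega=\eta'\nu/(64b^3L\norm{S}_F^2)$ and $s_0=u_0=0\in\R^l$.

\item[2. Minimize the reduced model]\ \\
For $k=0,\dots,N-1$, compute
\begin{gather*}
v_k=\frac{s_k+\theta u_k}{1+\theta},\qquad y_k=z+S^Tv_k,\qquad
x_k=\text{R-MAP}(j-1,y_k,\eta_k),\\
\gamma_k=\Big(\frac{f(x_k+\omega S_i)-f(x_k)}{\omega}\Big)_{i=1}^l+\frac{v_k}T,\\
s_{k+1}=v_k-h\gamma_k,\qquad u_{k+1}=(1-\theta)u_k+\theta v_k-\theta T\gamma_k .
\end{gather*}

\item[3. Select a witness]\ \\
Return $x_k$ for an index $k\in\{N-m,\dots,N-1\}$ that minimizes $\norm{\gamma_k}$.
\end{description}
\end{algorithm}

Only the last iterations of a call ask for much accuracy from the level below.
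This keeps the cost of the recursion under control when $\eta$ is small. The
levels, accuracies and sketch sizes of all recursive calls are determined by the
parameters, and so the number of evaluations is not random.

\section{Dimension-Free Global Rate of R-MAP}\label{sec:rate}

Assumption~\ref{ass} is in force throughout this section. Until
Section~\ref{sec:count}, we consider one call R-MAP$(j,z,\eta)$ with $j\ge1$, and
use the notation of Algorithm~\ref{alg}.

\paragraph{True calls}
Write $\alpha^+=\alpha_j=\alpha+T$ and $y(s)=z+S^Ts$, and let
\[
g_*=\nabla f_{\alpha^+}(z),\quad y_*=z-Tg_*,\quad
G=\big(\norm{g_*}^2+\nu^2\big)^{1/2},\quad \Lambda=128b^3G,\quad\beta=\eta'G^2 .
\]
These quantities are used only in the analysis. We will show that the reduced
iterates stay in a ball $\cB$, and the gradients in a set $K$, where
\[
\cB=\{s\in\R^l:\norm{s}\le\alpha\Lambda/16\},\qquad
K=\{g\in\R^d:\Gamma_\alpha(g;y_*)\le\alpha\Lambda^2/2\}.
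\]
The set $K$ does not depend on $S$ and contains $g_*$. By \eqref{eq:sc},
$\norm{g-g_*}\le\Lambda$ for all $g\in K$. The next definition plays the role of
the true iterations of \cite{CST}.

\begin{definition}\label{def:true}
The call is true if
\begin{equation}\label{eq:true}
\big|\norm{Sg}^2-\norm{g}^2\big|\le\beta\qquad\text{for all }g\in K\cup(K-K).
\end{equation}
\end{definition}

\subsection{Embedding the gradients of a convex function}

\begin{lemma}\label{lem:lap}
For every $a\ge1/L$, the function $f_a$ is $C^2$ and $\tr\nabla^2f_a\le r(a)/a$.
\end{lemma}

\begin{proof}
Let $t=a-1/L$. The proximal map $P=(I+t\nabla f)^{-1}$ is $C^1$ by the inverse
function theorem, and $\nabla f_a=\nabla f\circ P$. Thus
$\nabla^2f_a(y)=H(I+tH)^{-1}$, where $H=\nabla^2f(P(y))$. An eigenvalue
$\lambda\in[0,L]$ of $H$ satisfies $a\lambda\le1+t\lambda$, and so
$a\lambda/(1+t\lambda)\le\min\{1,a\lambda\}$. Now sum over the eigenvalues.
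\end{proof}

The following lemma is the only place where the decay of the spectrum is used.
It depends on the Hessians only through the traces in Lemma~\ref{lem:lap}, which
is why their eigenvectors are irrelevant.

\begin{lemma}\label{lem:embed}
There is an absolute constant $C_0$ with the following property. Let $a\ge1/L$,
$y\in\R^d$ and $D>0$ satisfy $\norm{\nabla f_a(y)}\le D$, and let
$Y=\{g:\Gamma_a(g;y)\le aD^2/2\}$. If $\zeta\in(0,1]$, $\tau\ge0$ and
$l\ge C_0\zeta^{-2}(r(a)+\tau)$, then with probability at least $1-e^{-\tau}$, a
scaled Gaussian matrix $S\in\R^{l\times d}$ satisfies
\[
\big|\norm{Sg}^2-\norm{g}^2\big|\le\zeta D^2\qquad\text{for all }g\in Y\cup(Y-Y).
\]
\end{lemma}

\begin{proof}
Let $\bar g=\nabla f_a(y)\in Y$ and $\sigma>0$. By \eqref{eq:sub},
\[
\sigma\sup_{g\in Y}\ip{\xi}{g-\bar g}\le
f_a(y+\sigma\xi)-f_a(y)-\sigma\ip{\xi}{\bar g}+aD^2/2 .
\]
Since $f_a$ has a bounded Hessian, Gaussian integration by parts and
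Lemma~\ref{lem:lap} give
\[
\E f_a(y+\sigma\xi)-f_a(y)=\int_0^\sigma c\,\E\tr\nabla^2f_a(y+c\xi)\,dc
\le\frac{\sigma^2r(a)}{2a}.
\]
Taking expectations in the first inequality, with $\sigma=aD/\sqrt{r(a)}$, we
obtain
\[
w(Y-\bar g)\le D\sqrt{r(a)} .
\]
Let $Y_0=Y\cup\{0\}$ and $X=Y\cup(Y-Y)\subset Y_0-Y_0$. Since $\bar g\in Y$, we
have $w(Y_0)\le w(Y-\bar g)+\E|\ip{\xi}{\bar g}|$, and hence
$w(X)\le2w(Y_0)\le4D\sqrt{r(a)}$. By \eqref{eq:sc}, $\mathrm{rad}(X)\le2D$. For a
large enough $C_0$, Lemma~\ref{lem:dev} now shows that, with the stated
probability, $|\norm{Sg}-\norm{g}|\le\zeta D/5$ on $X$. Multiplying by
$\norm{Sg}+\norm{g}\le5D$ gives the result.
\end{proof}

\begin{corollary}\label{cor:true}
Conditionally on everything that precedes it, a call is true with probability at
least $1-e^{-\tau}$.
\end{corollary}

\begin{proof}
For $g\in K$, \eqref{eq:split} gives
$\Gamma_{\alpha^+}(g;z)\le\alpha\Lambda^2/2+T\Lambda^2/2=\alpha^+\Lambda^2/2$. The
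point $z$ is fixed before $S$ is drawn. Apply Lemma~\ref{lem:embed} with
$a=\alpha^+$, $y=z$ and $D=\Lambda$, noting that $\zeta\Lambda^2=\beta$.
\end{proof}

\subsection{Some consequences of a true call}

The point $y(s)$ may be very far from $z$. We first show that its approximate
gradients nevertheless belong to the embedded set.

\begin{lemma}\label{lem:local}
Suppose that the call is true. If $s\in\cB$ and
$\Gamma_\alpha(g;y(s))\le\alpha\Lambda^2/4$, then $g\in K$.
\end{lemma}

\begin{proof}
Since $\nabla f_\alpha(y_*)=g_*$ and $y(s)-y_*=S^Ts+Tg_*$, inequality
\eqref{eq:move} gives
\begin{equation}\label{eq:loc}
\Gamma_\alpha(g;y_*)\le\alpha\Lambda^2/4+\ip{S(g-g_*)}{s}+T\ip{g-g_*}{g_*}.
\end{equation}
The function $\Gamma_\alpha(\cdot;y_*)$ is closed and convex, vanishes at $g_*$
and is finite at $g$. It is therefore continuous on the segment $[g_*,g]$, and
\eqref{eq:loc} remains valid when $g$ is replaced by any point of this segment.
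If $g\notin K$, then the segment contains a point $g'$ with
$\Gamma_\alpha(g';y_*)=\alpha\Lambda^2/2$. Thus $g'\in K$, so that
$\norm{g'-g_*}\le\Lambda$ and, by \eqref{eq:true}, $\norm{S(g'-g_*)}\le2\Lambda$.
As $T\norm{g_*}\le b^2\alpha G\le\alpha\Lambda/16$, inequality \eqref{eq:loc} at
$g'$ yields
\[
\tfrac12\alpha\Lambda^2\le\big(\tfrac14+\tfrac18+\tfrac1{16}\big)\alpha\Lambda^2,
\]
a contradiction.
\end{proof}

The next lemma passes from stationarity in the subspace to optimality in the
full space.

\begin{lemma}\label{lem:transfer}
Suppose that the call is true. For all $s\in\R^l$ and $g\in K$, we have
$\Phi(s)\ge f_{\alpha^+}(z)-T\beta/2$ and
\[
\max\big\{\Gamma_{\alpha^+}(g;z),\ \Phi(s)-f_{\alpha^+}(z)\big\}
\le\Gamma_\alpha(g;y(s))+\tfrac T2\norm{Sg+s/T}^2+T\beta .
\]
\end{lemma}

\begin{proof}
Expanding the definitions, with
$f_{\alpha^+}^*=f_\alpha^*+\frac T2\norm{\cdot}^2$, gives the identity
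\[
\big[\Phi(s)-f_{\alpha^+}(z)\big]+\Gamma_{\alpha^+}(g;z)
=\Gamma_\alpha(g;y(s))+\tfrac T2\norm{Sg+s/T}^2+\tfrac T2\big(\norm{g}^2-\norm{Sg}^2\big).
\]
By \eqref{eq:true}, the last term is at most $T\beta/2$ in absolute value. Taking
$g=g_*$, for which $\Gamma_{\alpha^+}(g_*;z)=0$, proves the first claim. Hence
both terms on the left are at least $-T\beta/2$, and the second claim follows.
\end{proof}

\subsection{Satisfying the witness conditions}

In this subsection, we suppose that the call is true and that each $x_k$ is an
$(\alpha,\eta_k)$-witness at $y_k$. We write
\[
g_k=\nabla f(x_k),\qquad
\delta_k=\eta_k\alpha\big(\norm{\nabla f_\alpha(y_k)}^2+\nu^2\big),
\]
so that $\Gamma_\alpha(g_k;y_k)\le\delta_k$. The $i$th finite difference in Step 2
has error at most $L\omega\norm{S_i}^2/2$. Summing these errors and using
$\nu\le G$, we find
\begin{equation}\label{eq:fd}
\norm{\gamma_k-(Sg_k+v_k/T)}\le\frac{\eta'\nu}{128b^3}\le\frac\beta\Lambda\le\sqrt\beta .
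\end{equation}

\begin{lemma}\label{lem:delta}
If $v_k\in\cB$, then $g_k\in K$, $\norm{\gamma_k}\le2\Lambda$, and
\begin{gather}
\max\big\{\Gamma_{\alpha^+}(g_k;z),\ \Phi(v_k)-f_{\alpha^+}(z)\big\}
\le\delta_k+T\norm{\gamma_k}^2+2T\beta,\label{eq:cert}\\
\delta_k\le12\eta_k\alpha\big(G^2+\norm{\gamma_k}^2\big).\label{eq:delta}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}, $\nabla f_\alpha(y_k)\in K$. Hence
$\delta_k\le\bar\eta\alpha((\Lambda+G)^2+G^2)\le\alpha\Lambda^2/4$, and the same
lemma gives $g_k\in K$. By \eqref{eq:true} and \eqref{eq:fd},
\[
\norm{\gamma_k}\le\norm{g_k}+2\sqrt\beta+\norm{v_k}/T\le\Lambda+3G+\Lambda/16\le2\Lambda .
\]
Also by \eqref{eq:fd}, $\norm{Sg_k+v_k/T}^2\le2\norm{\gamma_k}^2+2\beta$, so
Lemma~\ref{lem:transfer} gives \eqref{eq:cert}.

From \eqref{eq:sc}, \eqref{eq:cert} and $\alpha^+\ge T\ge\alpha$, we obtain
\[
\norm{g_k-g_*}^2\le2\delta_k/\alpha+2\norm{\gamma_k}^2+4\beta,\qquad
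\norm{\nabla f_\alpha(y_k)-g_k}^2\le2\delta_k/\alpha .
\]
Writing $\nabla f_\alpha(y_k)$ as the sum of $g_*$ and these two differences
gives
\[
\delta_k\le\eta_k\alpha\big(3G^2+12\beta+6\norm{\gamma_k}^2+12\delta_k/\alpha\big).
\]
Since $12\beta\le3G^2$ and $12\eta_k\le1/2$, rearranging proves \eqref{eq:delta}.
\end{proof}

We now show that, up to a small additive error, $\Phi$ behaves on $\cB$ like a
function with condition number $4b^2$. The norm of $S$, which is of order
$1+\sqrt{d/l}$, does not appear.

\begin{lemma}\label{lem:oracle}
If $v_k\in\cB$, then for all $s\in\cB$, with $e_k=\delta_k+\alpha\beta/2$,
\[
\frac1{2T}\norm{s-v_k}^2-e_k\ \le\ \Phi(s)-\Phi(v_k)-\ip{\gamma_k}{s-v_k}
\ \le\ \frac2\alpha\norm{s-v_k}^2+e_k .
\]
\end{lemma}

\begin{proof}
Let $\Delta=f_\alpha(y(s))-f_\alpha(y_k)-\ip{Sg_k}{s-v_k}$. By \eqref{eq:fd} and
$\norm{s-v_k}\le\alpha\Lambda/8$, the middle expression differs from
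$\Delta+\norm{s-v_k}^2/(2T)$ by at most $\alpha\beta/8$. The lower bound follows,
since $\Delta\ge-\delta_k$ by \eqref{eq:sub}.

For the upper bound, let $g=\nabla f_\alpha(y(s))$. Both $g$ and $g_k$ lie in $K$,
by Lemmas~\ref{lem:local} and~\ref{lem:delta}. Using $\Gamma_\alpha(g;y(s))=0$,
then Young's inequality and \eqref{eq:true}, we have
\begin{align*}
\Delta&=\ip{S(g-g_k)}{s-v_k}-\Gamma_\alpha(g;y_k)\\
&\le\frac\alpha4\big(\norm{g-g_k}^2+\beta\big)+\frac1\alpha\norm{s-v_k}^2-\Gamma_\alpha(g;y_k).
\end{align*}
By \eqref{eq:sc},
\[
\frac\alpha4\norm{g-g_k}^2\le\frac\alpha2\norm{g-\nabla f_\alpha(y_k)}^2
+\frac\alpha2\norm{g_k-\nabla f_\alpha(y_k)}^2\le\Gamma_\alpha(g;y_k)+\delta_k .
\]
Thus $\Delta\le\norm{s-v_k}^2/\alpha+\delta_k+\alpha\beta/4$, and it remains to use
$T\ge\alpha$.
\end{proof}

Let $s_*$ be the minimizer of the $(1/T)$-strongly convex function $\Phi$, and
define
\[
E_k=\Phi(s_k)-\Phi(s_*)+\frac1{2T}\norm{u_k-s_*}^2 .
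\]

\begin{lemma}\label{lem:potential}
For $0\le k<N$, we have $E_k\le2b^4\alpha G^2$, $v_k\in\cB$, and
\begin{equation}\label{eq:potential}
E_{k+1}\le(1-\theta)E_k-\frac\alpha{500}\norm{\gamma_k}^2+25\eta_k\alpha G^2 .
\end{equation}
\end{lemma}

\begin{proof}
By the smoothness of $f_\alpha$ and \eqref{eq:split},
\[
\Phi(0)=f_\alpha(y_*+Tg_*)\le f_\alpha(y_*)+T\norm{g_*}^2+\frac{T^2}{2\alpha}\norm{g_*}^2
=f_{\alpha^+}(z)+\frac T2(1+b^2)\norm{g_*}^2 .
\]
With Lemma~\ref{lem:transfer}, this gives
$\Phi(0)-\Phi(s_*)\le Tb^2G^2=b^4\alpha G^2$. Strong convexity then gives
$\norm{s_*}\le2b^3\alpha G$ and $E_0\le2b^4\alpha G^2$.

Suppose now that $E_k\le2b^4\alpha G^2$. Both $\norm{s_k-s_*}$ and
$\norm{u_k-s_*}$ are at most $\sqrt{2TE_k}\le2b^3\alpha G$. Hence $s_*$, $s_k$,
$u_k$ and $v_k$ all have norm at most $4b^3\alpha G=\alpha\Lambda/32$. By
Lemma~\ref{lem:delta}, $\norm{s_{k+1}}\le\alpha\Lambda/32+\alpha\Lambda/50$. We may
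therefore apply Lemma~\ref{lem:oracle} at $s_*$, $s_k$ and $s_{k+1}$.

We expand the update of $u_k$, using the convexity of the squared norm and the
identities $\theta(u_k-v_k)=v_k-s_k$ and $\theta^2T=h$. This gives
\begin{align*}
\frac{\norm{u_{k+1}-s_*}^2}{2T}
&\le(1-\theta)\Big[\frac{\norm{u_k-s_*}^2}{2T}+\ip{\gamma_k}{s_k-v_k}\Big]
+\theta\Big[\frac{\norm{v_k-s_*}^2}{2T}+\ip{\gamma_k}{s_*-v_k}\Big]
+\frac h2\norm{\gamma_k}^2\\
&\le(1-\theta)E_k+\Phi(s_*)-\Phi(v_k)+e_k+\frac h2\norm{\gamma_k}^2,
\end{align*}
where the second step uses the lower bound of Lemma~\ref{lem:oracle} at $s_k$
and $s_*$. The upper bound at $s_{k+1}$ reads
$\Phi(s_{k+1})\le\Phi(v_k)-(h-2h^2/\alpha)\norm{\gamma_k}^2+e_k$. Adding the two
inequalities, with $h=\alpha/100$, we obtain
\[
E_{k+1}\le(1-\theta)E_k-0.0048\,\alpha\norm{\gamma_k}^2+2\delta_k+\alpha\beta .
\]
By \eqref{eq:delta} and $\eta'\le\eta_k\le10^{-4}$, we have
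$2\delta_k+\alpha\beta\le25\eta_k\alpha G^2+0.0024\,\alpha\norm{\gamma_k}^2$, which
proves \eqref{eq:potential}. Since $25\eta_k\le2b^4\theta$, it follows that
$E_{k+1}\le2b^4\alpha G^2$, and the induction is complete.
\end{proof}

\begin{lemma}\label{lem:level}
If the call is true and each $x_k$ is an $(\alpha_{j-1},\eta_k)$-witness at $y_k$,
then R-MAP$(j,z,\eta)$ returns an $(\alpha_j,\eta)$-witness at $z$.
\end{lemma}

\begin{proof}
Let $\tilde\eta_k=\eta'q^{-(N-1-k)}\ge\eta_k$. We claim that
$E_k\le50m\tilde\eta_k\alpha G^2$. The choice of $N$ gives
$\tilde\eta_0\ge\eta'e^{(N-1)/(2m)}\ge b^3/2$, so the claim holds for $k=0$. It
passes from $k$ to $k+1$ by \eqref{eq:potential}, because
$50m(1-\theta)+25=50mq$.

Since $q^m\ge1/2$, we have $\tilde\eta_k\le2\eta'$ for $N-m\le k<N$. Summing
\eqref{eq:potential} over these indices gives
\[
\frac\alpha{500}\sum_{k=N-m}^{N-1}\norm{\gamma_k}^2
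\le E_{N-m}+50m\eta'\alpha G^2\le150m\eta'\alpha G^2 .
\]
The index $k$ chosen in Step 3 thus satisfies
$\norm{\gamma_k}^2\le75000\,\eta'G^2\le G^2$, and so
$\delta_k\le48\eta'\alpha G^2$ by \eqref{eq:delta}. Moreover,
$f(x_k)\le f_\alpha(y_k)+\delta_k\le\Phi(v_k)+\delta_k$. By \eqref{eq:cert}, both
$\Gamma_{\alpha^+}(g_k;z)$ and $f(x_k)-f_{\alpha^+}(z)$ are at most
\[
2\delta_k+T\norm{\gamma_k}^2+2T\beta\le(96+75000+2)\,\eta'\alpha^+G^2\le\eta\alpha^+G^2 .
\]
These are the two conditions of Definition~\ref{def:witness}.
\end{proof}

\subsection{Evaluation complexity of Algorithm~\ref{alg}}\label{sec:count}

Below, $C$ denotes absolute constants whose value may change between
occurrences.

\begin{lemma}\label{lem:count}
There is an absolute constant $C_1\ge2$ such that, with $A=C_1b\log b$, a run of
R-MAP$(J,z_0,\bar\eta)$ comprises at most $A^J$ calls at positive levels, and uses
at most
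\begin{equation}\label{eq:count}
Cb^{14}\sum_{j=1}^JA^{J-j}\big(r(\alpha_j)+\tau\big)
\end{equation}
evaluations of $f$.
\end{lemma}

\begin{proof}
Give a call with accuracy $\eta$ the weight $\eta^{-3}$. At a positive level, it
performs $N\le Cb(\log b)/\eta$ iterations, and the calls that it makes directly
have total weight
\[
\sum_{k=0}^{N-1}\eta_k^{-3}\le N\bar\eta^{-3}+(\eta')^{-3}\sum_{i\ge0}q^{3i}
\le N\bar\eta^{-3}+2m(\eta')^{-3}\le A\eta^{-3},
\]
provided that $C_1$ is large enough. The total weight at level $j$ is therefore
at most $A^{J-j}\bar\eta^{-3}$. Every weight is at least $\bar\eta^{-3}$, so there
are at most $\sum_{j=1}^JA^{J-j}\le A^J$ calls at positive levels. Apart from its
recursive calls, a call at level $j\ge1$ uses
$N(l+1)\le Cb^{14}(r(\alpha_j)+\tau)\eta^{-3}$ evaluations, and a call at level $0$
uses none. Summing over the calls gives \eqref{eq:count}.
\end{proof}

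We arrive at the main result of this section.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold, and let $\kappa=LR^2/\epsilon\ge1$ and
$\rho\in(0,1)$. Let $b\ge2$ be an integer, let $J$ be the least integer with
$B^J\ge2\kappa$, and set $\nu=R/\alpha_J$ and $\tau=\log(A^J/\rho)$. Then, with
probability at least $1-\rho$, R-MAP$(J,z_0,\bar\eta)$ returns a point $x$ with
\[
f(x)-f_{\min}\le\epsilon\qquad\text{and}\qquad\norm{\nabla f(x)}\le\epsilon/R .
\]
The number of evaluations is at most \eqref{eq:count}, which does not depend on
$d$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:true}, Lemma~\ref{lem:count} and a union bound, all calls
at positive levels are true with probability at least $1-\rho$. Calls at level $0$
always return witnesses. On this event, induction on the level and
Lemma~\ref{lem:level} show that $x$ is an $(\alpha_J,\bar\eta)$-witness at $z_0$.

As $x_*$ also minimizes $f_{\alpha_J}$, we have
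$\norm{\nabla f_{\alpha_J}(z_0)}\le R/\alpha_J$. The tolerance in
Definition~\ref{def:witness} is thus at most $2\bar\eta R^2/\alpha_J$. Since
$\alpha_J-1/L\ge\alpha_J/2$, inserting $x_*$ in the definition of the envelope
gives $f_{\alpha_J}(z_0)\le f_{\min}+R^2/\alpha_J$. Hence
$f(x)-f_{\min}\le2R^2/\alpha_J$ and, by \eqref{eq:sc},
$\norm{\nabla f(x)}\le(1+2\sqrt{\bar\eta})R/\alpha_J$. Both claims follow from
$\alpha_J\ge2R^2/\epsilon$.
\end{proof}

\subsection{R-MAP applied to functions with decaying Hessian spectrum}

On $\cF_p(L,R)$, descending one level divides the effective rank by about
$b^{2p}$ and multiplies the total weight of the calls by $\cO(b\log b)$. For
$p>1/2$ and large $b$, the first effect is the stronger, and the top level
dominates the cost.

\begin{corollary}\label{cor:upper}
Let $f\in\cF_p(L,R)$ with $1/2\le p\le1$, and let $\kappa\ge16$ and
$\rho\in(0,1/2]$. For a suitable $b$, R-MAP finds an $\epsilon$-minimizer with
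probability at least $1-\rho$, using at most
\[
\begin{cases}
C_p\,\kappa^p\log(1/\rho),&\text{if }1/2<p\le1,\\[2pt]
\sqrt\kappa\,\exp\big(C\sqrt{\log\kappa\,\log\log\kappa}\,\big)\log(1/\rho),&\text{if }p=1/2,
\end{cases}
\]
evaluations, where $C_p$ depends only on $p$.
\end{corollary}

\begin{proof}
We have $\lambda_1(x)\le L$ and $\min\{1,\alpha\lambda\}\le(\alpha\lambda)^p$, so
Assumption~\ref{ass} holds with $r(\alpha)=(L\alpha)^p$. In
Theorem~\ref{thm:main}, we then have $r(\alpha_j)=B^{jp}$, $B^J\le2B\kappa$ and
$\tau=J\log A+\log(1/\rho)$.

If $p>1/2$, choose $b$, depending only on $p$, such that $A\le B^p/2$. Then
\[
\sum_{j=1}^JA^{J-j}\big(B^{jp}+\tau\big)\le2B^{Jp}+A^J\tau\le B^{Jp}\big(2+2^{-J}\tau\big),
\]
and the first bound follows from $J2^{-J}\le1$.

If $p=1/2$, let $\psi=\sqrt{\log\kappa\,\log\log\kappa}$ and
$b=\lceil e^\psi\rceil$. Since $A\le(C_1\log b)B^{1/2}$ and
$B^{J/2}\le2b\sqrt\kappa$, the quantity \eqref{eq:count} is at most
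\[
Cb^{15}J(C_1\log b)^J(1+\tau)\sqrt\kappa .
\]
Here $J\le1+\log(2\kappa)/(2\psi)$, so that $J\log(C_1\log b)\le C\psi$. The
factors $b^{15}$, $J$ and $(1+\tau)/\log(1/\rho)$ are also at most $e^{C\psi}$,
which proves the second bound.
\end{proof}

\paragraph{Strongly convex functions}
If $f$ is also $\mu$-strongly convex, then a run with $\epsilon=\mu R^2/8$ halves
the bound $R$ on the distance to the minimizer. Restarting gives linear
convergence. For $p=1/2$ and a fixed failure probability, each halving costs
$(\mathrm{ED}_{1/2}/\sqrt\mu)^{1+o(1)}$ evaluations. Up to the subpolynomial
factor, this extends the bound of \cite{Yue} for quadratics to all strongly
convex $C^2$ functions.

\paragraph{Parallel evaluations}
The $l+1$ evaluations in one iteration can be made simultaneously. By the proof
of Lemma~\ref{lem:count}, there are $\cO(A^{J+1})$ iterations in all. With
$b=\lceil e^\psi\rceil$, R-MAP therefore uses $\kappa^{p+o(1)}$ evaluations in only
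$\kappa^{1/2+o(1)}$ sequential rounds, for every $p\in[1/2,1]$.

\section{Matching Lower Bounds}\label{sec:lower}

Let $Q_p(\kappa,d)$ be the least $Q$ for which some randomized method, using at
most $Q$ exact function values, returns an $\epsilon$-minimizer of every
$f\in\cF_p(L,R)$ with probability at least $1/2$. The queries may be adaptive and
unbounded, and the output need not have been queried. By rescaling and
translating, this number depends on $L$, $R$ and $\epsilon$ only through $\kappa$,
and we may take $z_0=0$. We use the standard device of hiding a random direction,
of which each value reveals at most one linear measurement.

\begin{lemma}\label{lem:hidden}
Let $1\le n\le d$ and $0<\lambda\le\mu=8\epsilon/R^2$, and let $P$ be the
projection onto the first $n$ coordinates. For a unit vector $a$ in the range of
$P$, define
\[
F_a(x)=\frac\lambda2\norm{Px-Ra}^2+\frac\mu2\big(\ip{a}{x}-R\big)^2 .
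\]
If a randomized method with at most $Q$ evaluations returns an
$\epsilon$-minimizer of every $F_a$ with probability at least $1/2$, then
$Q+1\ge n\lambda/(18\mu)$.
\end{lemma}

\begin{proof}
We may assume that $Q+1<n$. Draw $a$ uniformly, condition on the randomness of
the method, and count its output $x$ as query number $Q+1$. The value of $F_a$ at
a point $y$ is determined by $y$ and $\ip{a}{Py}$. Orthonormalize the projected
queries in order, inserting a new direction in the range of $P$ whenever a query
supplies none. This gives orthonormal vectors $w_1,\dots,w_{Q+1}$, whose span
contains $Px$, such that $w_i$ is determined by
$\ip{a}{w_1},\dots,\ip{a}{w_{i-1}}$. Given these numbers, the remaining component
of $a$ is uniform on a sphere in the orthogonal complement of $w_1,\dots,w_{i-1}$
within the range of $P$. Hence $(\ip{a}{w_i})_{i\le Q+1}$ has the law of the first
$Q+1$ coordinates of $a$, and $Z=\sum_i\ip{a}{w_i}^2$ has mean $(Q+1)/n$.

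The minimum of $F_a$ is $0$. If $F_a(x)\le\epsilon=\mu R^2/8$, then
$\ip{a}{Px}\ge R/2$ and
$\norm{Px}\le R+\frac R2\sqrt{\mu/\lambda}\le\frac{3R}2\sqrt{\mu/\lambda}$. In that
case, $Z\ge\ip{a}{Px}^2/\norm{Px}^2\ge\lambda/(9\mu)$. Markov's inequality gives
$1/2\le9\mu(Q+1)/(\lambda n)$.
\end{proof}

\begin{theorem}\label{thm:tight}
Fix $p\ge1/2$. As $\kappa\to\infty$, uniformly over $d\ge\kappa^p$,
\[
Q_p(\kappa,d)=
\begin{cases}
\kappa^{1/2+o(1)},&p=1/2,\\
\Theta(\kappa^p),&1/2<p\le1,\\
\Theta(d^{1-1/p}\kappa),&p>1 .
\end{cases}
\]
The implied constants depend only on $p$, and the upper bounds hold for all $d$.
\end{theorem}

\begin{proof}
For $p\le1$, the upper bounds are Corollary~\ref{cor:upper}. For $p>1$, H\"older's
inequality gives $\cF_p(L,R)\subset\cF_1(d^{1-1/p}L,R)$, and we apply the
corollary to the larger class.

For the lower bounds, note that $Ra$ minimizes $F_a$. The nonzero eigenvalues of
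$\nabla^2F_a$ are $\lambda+\mu$, once, and $\lambda$, with multiplicity $n-1$. Let
$\kappa\ge16$. If $p\le1$, take $\lambda=\mu$ and $n=\lfloor(\kappa/16)^p\rfloor$.
Then $\mathrm{ED}_p\le n(2\mu)^p\le L^p$, and Lemma~\ref{lem:hidden} gives
$Q_p(\kappa,d)+1\ge n/18$. If $p>1$, take $n=d$ and $\lambda=Ld^{-1/p}/2$, which is
at most $\mu$ because $d\ge\kappa^p$. Then
$\mathrm{ED}_p^{1/p}\le\mu+\lambda d^{1/p}\le L$, and Lemma~\ref{lem:hidden} gives
$Q_p(\kappa,d)+1\ge d^{1-1/p}\kappa/288$.
\end{proof}

\begin{remark}
Randomization is essential. Answer every query of a deterministic method with
the value $\mu R^2/2=4\epsilon$. If it stops after fewer than $d-1$ queries, then
some unit vector $a$ is orthogonal to all the queries and to the output. The
method therefore fails on $\frac\mu2(\ip{a}{x}-R)^2$, which belongs to
$\cF_p(L,R)$ for every $p$ when $\kappa\ge8$.
\end{remark}

\section{Conclusion}

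Choosing each random subspace according to the effective rank of the Hessian
yields accelerated derivative-free methods whose number of evaluations does not
depend on the dimension, for general smooth convex functions. In high
dimensions, the resulting bounds are optimal up to constants for every $p>1/2$.
We do not know whether the subpolynomial factor at $p=1/2$ is necessary. For
$p<1/2$, the inclusion $\cF_p(L,R)\subset\cF_{1/2}(L,R)$ and
Lemma~\ref{lem:hidden} place the complexity between $\Omega(\kappa^p)$ and
$\kappa^{1/2+o(1)}$, and we have not determined its exponent. Our constants are
very large, and R-MAP requires the bounds $L$, $R$ and $r$ as input. A practical
variant would need to select its subspace sizes adaptively, as is done in
\cite{CST} for functions of exactly low rank.

\end{document}
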